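\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\br}{\mathbf r}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[The nonlinear Timoshenko beam with one boundary control]{Exact controllability of the geometrically exact Timoshenko beam with only one boundary control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the planar geometrically exact Timoshenko beam, hinged at one end and driven by one scalar control, a force of fixed direction at the other end. In the linearization at rest, the longitudinal motion is not controlled at all. The transverse motion obeys the classical Timoshenko system, whose controllability with different wave speeds involves a loss of derivatives and arithmetic conditions on the coefficients. In the first part, we prove that the nonlinear beam has none of these defects: for all values of the coefficients, it is locally exactly controllable in the energy space with $L^2$ controls. The proof is a third order expansion in which infinitely many directions are recovered. In the second part, we show that our estimate of the cost is optimal for different wave speeds, and that two distinct rest positions can be joined exactly if and only if neither is parallel to the force.\\[0.1in]
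\noindent Keywords. Timoshenko system, Geometrically exact beam, Indirect boundary control, Exact controllability, Power series expansion, Small divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work is devoted to the planar geometrically exact Timoshenko beam, which is governed by
\begin{equation}\label{beam}
\begin{array}{ll}
\rho_1\br_{tt}-\big(k_0e\,\bd+k_1s\,\bd^\perp\big)_x=0,&(x,t)\in(0,1)\times\R_+,\\[1mm]
\rho_2\theta_{tt}-k_2\theta_{xx}-k_1(1+e)s+k_0es=0,&(x,t)\in(0,1)\times\R_+ .
\end{array}
\end{equation}
Here $\br=(r_1,r_2)$ is the position of the centerline and $\theta$ is the rotation of the cross section. The extension $e$ and the shear strain $s$ are defined by
\[
\br_x=(1+e)\bd+s\,\bd^\perp,\qquad \bd=(\cos\theta,\sin\theta),\qquad \bd^\perp=(-\sin\theta,\cos\theta).
\]
The beam is hinged at $x=0$. The only control is a vertical force $F$ at $x=1$:
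\begin{equation}\label{bc}
\br(0,t)=0,\qquad \theta_x(0,t)=\theta_x(1,t)=0,\qquad \big(k_0e\,\bd+k_1s\,\bd^\perp\big)(1,t)=(0,F(t)).
\end{equation}
This model, due to Reissner \cite{Reissner} and Simo \cite{Simo}, keeps Hooke's law but does not assume that rotations are small. For a homogeneous beam one has, in the usual notation, $\rho_1=\rho A$, $\rho_2=\rho I$, $k_0=EA$ and $k_2=EI$. We therefore take $\rho_1,\rho_2,k_1,k_2$ to be arbitrary positive constants and
\begin{equation}\label{k0}
k_0=\rho_1k_2/\rho_2 .
\end{equation}

Put $\br=(x+\xi,u)$ and $\theta=-y$, and linearize at the horizontal rest position. One obtains the Timoshenko system
\begin{equation}\label{timo}
\left\{\begin{array}{l}
\rho_1u_{tt}-k_1(u_x+y)_x=0,\qquad \rho_2y_{tt}-k_2y_{xx}+k_1(u_x+y)=0,\\[1mm]
u(0,t)=y_x(0,t)=y_x(1,t)=0,\qquad k_1(u_x+y)(1,t)=F(t),
\end{array}\right.
\end{equation}
together with a wave equation in which the control does not appear:
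\begin{equation}\label{long}
\rho_1\xi_{tt}-k_0\xi_{xx}=0,\qquad \xi(0,t)=\xi_x(1,t)=0 .
\end{equation}

We first recall what is known about the linear beam. With two boundary dampings, Kim and Renardy \cite{KR} obtained exponential decay. With one, the answer depends on whether the two wave speeds $\sqrt{k_1/\rho_1}$ and $\sqrt{k_2/\rho_2}$ are equal; see Ammar-Khodja, Kerbal and Soufyane \cite{AKS} and Bassam, Mercier, Nicaise and Wehbe \cite{BMNW}. For a rotating beam with one torque, see Krabs and Sklyar \cite{KS}. Our starting point is the paper of Akil, Chitour, Ghader and Wehbe \cite{ACGW}, who asked how the four coefficients affect the stability and the controllability of \eqref{timo} when only the transverse displacement is damped or controlled at $x=1$. All their positive results exclude a set of coefficients for which some eigenmode is invisible from the boundary. When the speeds differ, as they do for real materials, their controllability theorem also requires $k_1\rho_2/(k_2\rho_1)$ to be rational or to avoid a null set, and it holds with a loss of derivatives. These restrictions come from small gaps between the two branches of the spectrum. They are not stable under small changes of the coefficients, so one may ask whether they belong to the beam or only to its linearization.

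We turn to the nonlinear beam. In the intrinsic variables of Hodges \cite{Hodges} it is a semilinear hyperbolic system, to which the theory of Li and Rao \cite{LiRao} applies if all the forces and moments at one end are controlled. That means three scalar inputs in the plane and six in space. Rodriguez and Leugering \cite{RL} proved local stabilization with such a full set of inputs, and Leugering, Rodriguez and Wang \cite{LRW} controlled nodal profiles on networks; see \cite{Rod} for a survey. We know of no earlier exact controllability result for this model with one scalar boundary input.

In the first part of this paper, we prove that \emph{for all $\rho_1,\rho_2,k_1,k_2>0$, System \eqref{beam}--\eqref{bc} is locally exactly controllable in the energy space, in large time, with $F\in L^2(0,T)$} (Theorem \ref{main}). No eigenvalue is excluded, there is no Diophantine condition, no derivative is lost, and the longitudinal motion is controlled as well. If $Y$ denotes the longitudinal part of the state and $X$ its transverse part, the control satisfies
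\begin{equation}\label{cost}
\|F\|_{L^2(0,T)}\le C\big(\|Y(0)\|^{1/2}+\|Y(T)\|^{1/2}+\|X(0)\|^{1/3}+\|X(T)\|^{1/3}\big).
\end{equation}
In the second part, we show that both exponents are optimal when the speeds differ (Theorem \ref{sharp}). We also show that the beam can be turned exactly, from rest to rest, between any two non-vertical directions (Theorem \ref{rot}).

The mechanism is the following. Some controls, which we call loops, bring the linear system \eqref{timo} from rest back to rest. While a loop of size $\eps$ acts, the tip is tilted and the vertical force has a longitudinal component. In this way one can create any longitudinal wave of size $\eps^2$. By \eqref{k0}, longitudinal and bending waves have the same speed. A second loop therefore converts part of this wave into a bending wave of size $\eps^3$, with no loss at high frequency. A third loop removes the longitudinal wave.

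Several ingredients come from earlier work. Power series expansions in boundary control were introduced by Coron and Cr\'epeau \cite{CoCr} and developed by Cerpa and Cr\'epeau \cite{Cerpa,CeCr} for the Korteweg--de Vries equation, where finitely many directions are missing. The cancellation of a term by a time-shifted copy is also borrowed from \cite{Cerpa}. Infinitely many missing directions have been recovered by Coron's return method \cite{Book}: for a water tank \cite{Tank}, which is the closest result in spirit, for hyperbolic systems with a vanishing speed \cite{CGW}, and for systems with few internal controls \cite{ACO,CL}. Our loops are given by a flatness parametrization, as in \cite{WR}. The compactness of couplings between different speeds goes back to \cite{NRL}. The product estimate used for well-posedness is Tartar's \cite{Tartar}; for its relevance to beams see \cite{RL,CP}. Our result is local in the energy and concerns the planar homogeneous beam, and we do not estimate the control time.

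The paper is arranged as follows. Section \ref{sec2} contains the local controllability theorem. Subsection \ref{s21} sets up the model, Subsection \ref{s22} reduces the theorem to a statement about the first terms of an expansion, and Subsection \ref{s23} gathers spectral computations. We control the longitudinal motion in Subsection \ref{s24} and the transverse motion in Subsection \ref{s25}, and we conclude in Subsection \ref{s26}. Section \ref{sec3} deals with the optimality of \eqref{cost} and with large rotations.

\section{Local exact controllability of the nonlinear Timoshenko system}\label{sec2}

\subsection{Intrinsic model and well-posedness}\label{s21}

We take $t\sqrt{k_2/\rho_2}$ as the new time and set
\[
h=\frac F{k_0},\qquad a=\frac{k_1\rho_2}{k_2\rho_1},\qquad b=\frac{\rho_1}{\rho_2},\qquad n=\frac1{\sqrt a},\qquad \beta=\sqrt b,\qquad \ell=n+1 .
\]
The case of equal speeds is $a=1$. Write $\br_t=p\,\bd+v\,\bd^\perp$, $\omega=\theta_t$, $\kappa=\theta_x$ and $\vartheta(t)=\theta(1,t)$. Projecting \eqref{beam} and the identity $\br_{xt}=\br_{tx}$ on $\bd$ and $\bd^\perp$, we get
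\begin{equation}\label{sys}
\left\{\begin{array}{ll}
p_t-e_x=\omega v-a\kappa s,& e_t-p_x=\omega s-\kappa v,\\[1mm]
v_t-as_x=\kappa e-\omega p,& s_t-v_x+\omega=\kappa p-\omega e,\\[1mm]
\omega_t-\kappa_x-ab\,s=(a-1)b\,es,\qquad& \kappa_t-\omega_x=0,\qquad \vartheta'=\omega(1,\cdot),
\end{array}\right.
\end{equation}
with the boundary conditions
\begin{equation}\label{sysbc}
p=v=\kappa=0\ \text{ at }x=0,\qquad e=h\sin\vartheta,\quad as=h\cos\vartheta,\quad\kappa=0\ \text{ at }x=1 .
\end{equation}
The longitudinal and transverse states are
\[
Y=(p,e)\in\cH_0=L^2(0,1)^2,\qquad X=(v,s,\omega,\theta)\in\cH_1=L^2(0,1)^3\times H^1(0,1).
\]
The space $\cH_0\times\cH_1$ describes exactly the configurations with $\br,\theta\in H^1$, $\br(0)=0$ and $\br_t,\theta_t\in L^2$. We use the pairings
\[
\langle Y,Y^*\rangle=\int_0^1(pp^*+ee^*)\,dx,\qquad
\langle X,X^*\rangle=\int_0^1\Big(vv^*+ass^*+\frac{\omega\omega^*+\kappa\kappa^*}{b}\Big)dx,
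\]
extended bilinearly to complex functions. We set $\|X\|^2=\langle X,X\rangle+\theta(1)^2$, and the energy is $E=\frac12(\langle Y,Y\rangle+\langle X,X\rangle)$. The state $\one=(0,0,0,1)$ is a rigid rotation, and $\langle\cdot,\cdot\rangle$ is a scalar product on $\dot\cH_1=\cH_1/\R\one$.

Let $Q$ be a bounded interval in $x$ times $(0,T)$. For $c\neq0$, let $W_c$ be the Hilbert space of restrictions to $Q$ of the functions
\begin{equation}\label{Wc}
z(x,t)=f(x-ct)+\int_0^tg(x-ct,t')\,dt',\qquad f\in L^2(\R),\quad g\in L^2(\R\times(0,T)),
\end{equation}
with the quotient norm. Such a function satisfies $|z(x,t)|\le\Psi(x-ct)$ with $\|\Psi\|_{L^2}\le C\|z\|_{W_c}$. It is continuous in $t$ with values in $L^2$, and it has $L^2$ traces on the lines where $x$ is constant.

\begin{lem}\label{prod}
Let $c\ne c'$. Then $\|zz'\|_{L^2(Q)}\le C\|z\|_{W_c}\|z'\|_{W_{c'}}$. Moreover, for $\varphi\in L^\infty(Q)$, the bilinear form $\iint_Q\varphi zz'$ is compact on $W_c\times W_{c'}$.
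\end{lem}

\begin{proof}
Use $x-ct$ and $x-c't$ as coordinates. The first claim follows from $|zz'|\le\Psi(x-ct)\Psi'(x-c't)$. For the second, insert \eqref{Wc}. The form is a sum of four integrals of tensor products of $f$ or $g$ with $f'$ or $g'$. Their kernels are bounded with bounded support, so they are Hilbert--Schmidt.
\end{proof}

The Riemann invariants $p\pm e$ and $\omega\pm\kappa$ have speed $\mp1$, and $v\pm\sqrt a\,s$ has speed $\mp\sqrt a$. We say that a trajectory belongs to $W$ if each of them belongs to the corresponding $W_c$ and $\vartheta(t)=\vartheta(0)+\int_0^t\omega(1,\cdot)$. All solutions are sought in $W$.

Replace the right-hand sides of \eqref{sys} by given $L^2$ sources $f_0$ for $Y$ and $f_1$ for $X$, and prescribe $e(1,\cdot)=h_0$ and $as(1,\cdot)=h_1$ in $L^2(0,T)$. By the method of characteristics, the resulting linear problems have unique solutions
\[
Y=\cS_0(Y_0,h_0,f_0),\qquad X=\cS_1(X_0,h_1,f_1),
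\]
where $Y_0,X_0$ are the initial data, and $\cS_0,\cS_1$ are bounded with values in $W$. Let $q_0(X)$ and $q_1(X,Y)$ be the quadratic and bilinear right-hand sides in \eqref{sys}. Then \eqref{sys}--\eqref{sysbc} reads
\begin{equation}\label{fix}
Y=\cS_0\big(Y_0,h\sin\vartheta,q_0(X)\big),\qquad X=\cS_1\big(X_0,h\cos\vartheta,q_1(X,Y)\big).
\end{equation}

\begin{prop}\label{wp}
The maps $q_0$ and $q_1$ are continuous from $W$ to $L^2(Q)$, and \eqref{fix} has at most one solution. For every $T$, a solution exists on $[0,T]$ if $E(0)^{1/2}+\|h\|_{L^2}$ is small enough. Its Riemann invariants then have norms at most $C_T(E(0)^{1/2}+\|h\|_{L^2})$. The energy is constant on every interval where $h=0$.
\end{prop}

\begin{proof}
The terms $\kappa e-\omega p$ and $\kappa p-\omega e$ are linear combinations of $(\omega+\kappa)(p-e)$ and $(\omega-\kappa)(p+e)$. If $a\ne1$, each other product has one factor of speed $\pm1$ and one of speed $\pm\sqrt a$. If $a=1$, the term $es$ is absent and $q_0$ has the same structure as the first two terms. Lemma \ref{prod} gives the first claim, and existence follows by contraction.

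On a time interval of length $\delta$ we have $\|zz'\|_{L^2}^2\le C\sup_{|I|\le C\delta}\int_I\Psi^2\cdot\|z'\|^2_{W_{c'}}$, and the supremum tends to $0$ with $\delta$. The Lipschitz constant of the boundary terms is $O(\sqrt\delta)$. This gives uniqueness. Finally, the cubic terms cancel pointwise in the energy identity, which is $E'=h\,(p\sin\vartheta+v\cos\vartheta)|_{x=1}$.
\end{proof}

Solutions of the linear problems with no source and no control are called \emph{free}. They define groups $S_0(t)$ and $S_1(t)$. The free longitudinal waves are
\begin{equation}\label{free0}
e=\phi(t+x)+\phi(t-x),\qquad p=\phi(t+x)-\phi(t-x),\qquad\phi(t+2)=-\phi(t).
\end{equation}
Thus $S_0(2)=-I$ and $S_0(4)=I$. An orthonormal basis of complex eigenvectors is
\[
E_k=\big(i\cos\nu_k(1-x),\ \sin\nu_k(1-x)\big),\qquad S_0(t)E_k=e^{i\nu_kt}E_k,\qquad\nu_k=\big(k+\tfrac12\big)\pi,\quad k\in\Z .
\]
The group $S_1$ fixes $\one$. On $\dot\cH_1$ it is unitary and its generator has compact resolvent. By simultaneous approximation of finitely many frequencies, it is therefore recurrent:
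\begin{equation}\label{rec}
\text{for each }X\text{ there are }\tau_j\to+\infty\text{ such that }S_1(\tau_j)X\to X\text{ in }\dot\cH_1 .
\end{equation}
If $X=\cS_1(0,h_1,f_1)$ and $X^*$ is free, then
\begin{equation}\label{dual}
\langle X(T),X^*(T)\rangle=\int_0^T\big(h_1(t)\,v^*(1,t)+\langle f_1,X^*\rangle\big)\,dt .
\end{equation}
The same identity holds for $Y$, with $h_0\,p^*(1,t)$ as boundary term.

\subsection{Main result and power series expansion}\label{s22}

\begin{thm}\label{main}
Let $a,b>0$ be arbitrary. There exists $T_0>0$ such that, for every $T\ge T_0$, there are $\delta,C>0$ with the following property. For all $(Y_0,X_0)$ and $(Y_T,X_T)$ of norm at most $\delta$ in $\cH_0\times\cH_1$, there exists $h\in L^2(0,T)$ such that the solution of \eqref{sys}--\eqref{sysbc} starting from $(Y_0,X_0)$ equals $(Y_T,X_T)$ at time $T$. The control depends continuously on the two states, and
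\[
\|h\|_{L^2(0,T)}\le C\big(\|Y_0\|^{1/2}+\|Y_T\|^{1/2}+\|X_0\|^{1/3}+\|X_T\|^{1/3}\big).
\]
\end{thm}

The proof occupies the rest of this section. For $h\in L^2(0,T)$, define successively
\begin{equation}\label{cascade}
X^1=\cS_1(0,h,0),\quad Y^2=\cS_0\big(0,h\vartheta^1,q_0(X^1)\big),\quad X^3=\cS_1\big(0,-\tfrac12h(\vartheta^1)^2,q_1(X^1,Y^2)\big),
\end{equation}
and put
\[
L_Th=X^1(T),\qquad\cB(h)=Y^2(T),\qquad\cC(h)=X^3(T).
\]
These maps are linear, quadratic and cubic. An element of $\cK_T=\ker L_T$ is called a \emph{loop}, and $X^1$ is its \emph{state}. A loop is \emph{balanced} if $\cB(h)=0$. These notions are unchanged if $h$ is translated or extended by zero. Consider
\[
\Phi_T:\cK_T\times L^2(0,T)\to\cH_0\times\cH_1,\qquad\Phi_T(h,\zeta)=\big(\cB(h),\ \cC(h)+L_T\zeta\big).
\]
A point is \emph{regular} if the derivative of $\Phi_T$ at that point is onto.

\begin{lem}\label{reduce}
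If $\Phi_T$ has a regular zero, then the conclusion of Theorem \ref{main} holds for this $T$.
\end{lem}

\begin{proof}
Use the control $\eps h+\eps^3\zeta$ with $h\in\cK_T$, and the initial state $(\eps^2\tilde Y_0,\eps^3\tilde X_0)$. Seek the solution as $Y=\eps^2\tilde Y$ and $X=\eps\hat X$, where $\hat X=X^1+\eps^2\tilde X$. Then \eqref{fix} becomes
\begin{align*}
\tilde Y&=\cS_0\Big(\tilde Y_0,\ (h+\eps^2\zeta)\frac{\sin\eps\hat\vartheta}{\eps},\ q_0(\hat X)\Big),\\
\tilde X&=\cS_1\Big(\tilde X_0,\ \zeta\cos\eps\hat\vartheta+h\,\frac{\cos\eps\hat\vartheta-1}{\eps^2},\ q_1(\hat X,\tilde Y)\Big).
\end{align*}
The right-hand sides are smooth in all variables, including at $\eps=0$, where the system is triangular. By the implicit function theorem, $(\tilde Y(T),\tilde X(T))$ is a smooth function of $(h,\zeta,\eps,\tilde Y_0,\tilde X_0)$ near $(\bar h,\bar\zeta,0,0,0)$, where $(\bar h,\bar\zeta)$ is the regular zero. This function equals $\Phi_T(h,\zeta)$ when $\eps,\tilde Y_0,\tilde X_0$ vanish.

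Apply the implicit function theorem again, on a complement of the kernel of $\Phi_T'(\bar h,\bar\zeta)$. We obtain $(h,\zeta)$ as a smooth bounded function of the small variables $(\eps,\tilde Y_0,\tilde X_0,\tilde Y_T,\tilde X_T)$, such that $\tilde Y(T)=\tilde Y_T$ and $\tilde X(T)=\tilde X_T$. Since $X^1(T)=0$, the final state is $(\eps^2\tilde Y_T,\eps^3\tilde X_T)$. It remains to take
\[
\eps=K\big(\|Y_0\|^{1/2}+\|Y_T\|^{1/2}+\|X_0\|^{1/3}+\|X_T\|^{1/3}\big)
\]
with $K$ large and fixed, and then $\delta$ small.
\end{proof}

\subsection{Spectral computations for the linear Timoshenko system}\label{s23}

The free transverse equations give $s_{tt}+\theta_{tt}=as_{xx}$ and $\theta_{tt}=\theta_{xx}+ab\,s$. A nonzero solution with $s$ and $\theta$ proportional to $e^{i\lambda t}\cos\mu x$ exists if and only if
\begin{equation}\label{disp}
(\mu^2-n^2\lambda^2)(\mu^2-\lambda^2)=b\lambda^2,
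\end{equation}
and then $ab\,s=(\mu^2-\lambda^2)\theta$. For large $|\lambda|$ the roots are $\pm\mu_1$ and $\pm\mu_2$, where
\[
\mu_1=n\lambda+\delta_1(\lambda),\qquad\mu_2=\lambda+\delta_2(\lambda).
\]
The functions $\delta_j$ are algebraic and holomorphic at infinity, with
\begin{equation}\label{deltas}
\begin{array}{ll}
\delta_1\sim\dfrac{b}{2n(n^2-1)\lambda},\qquad\delta_2\sim-\dfrac{b}{2(n^2-1)\lambda}&\text{if }a\ne1,\\[3mm]
\delta_{1,2}=\pm\dfrac\beta2-\dfrac{\beta^2}{8\lambda}\pm\dfrac{\beta^3}{16\lambda^2}+O(\lambda^{-3}),\qquad\mu_{1,2}^2=\lambda^2\pm\beta\lambda\qquad&\text{if }a=1 .
\end{array}
\end{equation}
In both cases, none of $\delta_1$, $\delta_2$, $\delta_1+\delta_2$, $\delta_1-\delta_2$ is constant. Define
\begin{equation}\label{modes}
\begin{aligned}
\theta_\lambda(x)&=\frac{\mu_2\sin\mu_2\cos\mu_1x-\mu_1\sin\mu_1\cos\mu_2x}{\mu_2^2-\mu_1^2},\\
ab\,s_\lambda(x)&=-\theta_\lambda''-\lambda^2\theta_\lambda=-\mu_2\sin\mu_2\cos\mu_1x+(\mu_2^2-\lambda^2)\theta_\lambda ,
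\end{aligned}
\end{equation}
and $Z_\lambda=\big(i\lambda\int_0^x(s_\lambda+\theta_\lambda),\,s_\lambda,\,i\lambda\theta_\lambda,\,\theta_\lambda\big)$. Then $e^{i\lambda t}Z_\lambda$ solves the linear transverse problem with the control $e^{i\lambda t}as_\lambda(1)$.

The function $\theta_\lambda$ is a symmetric entire function of $\mu_1^2$ and $\mu_2^2$. Hence $\theta_\lambda$ and $s_\lambda$ are entire and even in $\lambda$, and $Z_0=\one$. All $x$-derivatives of $Z_\lambda$ are bounded by a polynomial in $|\lambda|$ times $e^{\ell|\operatorname{Im}\lambda|}$, and $|s_\lambda|\le C(1+|\lambda|)$ for real $\lambda$. By the Paley--Wiener theorem,
\[
X[\chi](t)=\frac1{2\pi}\int_\R\hat\chi(\lambda)e^{i\lambda t}Z_\lambda\,d\lambda,\qquad\hat\chi(\lambda)=\int_\R\chi(t)e^{-i\lambda t}dt,
\]
is the convolution of $\chi$ with a real distribution supported in $[-\ell,\ell]$. It is thus defined for every smooth $\chi$, it solves the linear problem with a control $h[\chi]$, and $X[e^{i\sigma t}]=e^{i\sigma t}Z_\sigma$. We draw three consequences.
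\begin{enumerate}
\item For $\chi\in C_c^\infty(\R)$, the control $h[\chi]$ is a loop. We call it a \emph{smooth loop}.
\item Since $\|h[\chi]\|_{L^2}\le C\|\chi\|_{H^1}$, we have $h[\chi]\in\cK_T$ for each $\chi\in H^1$ supported in $(\ell,T-\ell)$.
\item Taking for $\chi$ a smooth step, we see that $\one\in\operatorname{ran}L_T$ for $T>2\ell$.
\end{enumerate}
We shall use a real function $\varrho\in C_c^\infty(\R)$ with $\sum_j\varrho(t+2j)=1$. It satisfies $\hat\varrho(0)=2$ and $\hat\varrho(\pi j)=0$ for $j\in\Z\setminus\{0\}$.

Both nonlinear interactions are expressed through the symmetric form
\[
w(X,X')=(1-a)(s\theta'+s'\theta)+\theta\theta',
\]
in which the prime labels a second state. For a smooth loop $g$ with state $X$, a free longitudinal wave $Y$ and a free transverse wave $X^*$, let
\begin{equation}\label{G}
\cG(Y,g,X^*)=\int_\R\langle q_1(X,Y),X^*\rangle\,dt=\iint(\kappa e-\omega p)v^*+a(\kappa p-\omega e)s^*+(a-1)es\,\omega^* .
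\end{equation}

\begin{lem}\label{tri}
Let $g$ and $\eta$ be smooth loops on $(0,T)$, with states $X$ and $X'$. For smooth free waves $Y$ and $X^*$,
\begin{equation}\label{triid}
\langle\cB'(g)\eta,Y(T)\rangle=-\iint e_t\,w(X,X'),\qquad\cG(Y,g,X^*)=-\iint e\,w(X,X^*_t).
\end{equation}
\end{lem}

\begin{proof}
By the longitudinal version of \eqref{dual},
\[
\langle\cB(g),Y(T)\rangle=\int(as\theta p)(1,t)\,dt+\iint\theta_t(vp+se)-\theta_x(asp+ve).
\]
Integrate by parts. The boundary terms cancel, and $(vp+se)_t-(asp+ve)_x=(1-a)se_t-\theta_te$. We get $-\frac12\iint e_t\,w(X,X)$, and the first identity follows by polarization.

The first two terms in \eqref{G} are $\theta_x(ev^*+aps^*)-\theta_t(pv^*+aes^*)$, and $ev^*+aps^*$ vanishes at both ends. Moreover $(pv^*+aes^*)_t-(ev^*+aps^*)_x=e\big((a-1)s_t^*-\omega^*\big)$. An integration by parts gives the second identity.
\end{proof}

The next two lemmas show that certain integrals of $Z_\lambda$ do not vanish.

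\begin{lem}\label{nonvanA}
For every $k\in\Z$, the entire function
\[
J_k(\sigma)=\int_0^1\sin\nu_k(1-x)\;w(Z_\sigma,Z_{\nu_k-\sigma})\,dx
\]
is not identically zero. Moreover, there is a finite set $\Sigma\subset\R$ such that $\inf_k\max_{\sigma\in\Sigma}|J_k(\sigma)|>0$.
\end{lem}

\begin{proof}
\textbf{Step 1. Fixed $k$.} Let $\lambda=c+i\tau$ with $c\in\R$ fixed and $\tau\to+\infty$, and put $m_j=-i\mu_j$. Then $m_1=n\tau+O(1)$, $m_2=\tau+O(1)$, and $|m_1-m_2|$ is bounded below. With $y=1-x$, \eqref{modes} gives
\[
\theta_\lambda=K_\lambda\Big(\frac{m_1e^{-m_2y}-m_2e^{-m_1y}}{m_1-m_2}+O(e^{-\tau/C})\Big),\qquad K_\lambda=\frac{e^{m_1+m_2}}{4(m_1+m_2)} .
\]
This expansion can be differentiated. The fraction equals $e^{-m_2y}+m_2y\int_0^1e^{-(m_2+r(m_1-m_2))y}dr$. In the variable $z=\tau y$ we thus have, with domination by $Ce^{-z/C}$,
\[
\frac{\theta_\lambda}{K_\lambda}\to\Theta(z)=e^{-z}+z\int_0^1e^{-(1+r(n-1))z}dr>0,\qquad
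\frac{ab\,s_\lambda}{\tau^2K_\lambda}\to\Theta-\Theta''=(n+1)e^{-nz}.
\]
Apply this to $\lambda=i\tau$ and to $\lambda=-\nu_k+i\tau$, and recall that $\theta_\lambda,s_\lambda$ are even. With $K=K_{i\tau}K_{-\nu_k+i\tau}$, we find
\[
\frac{J_k(i\tau)}{K}\to\frac{2(1-a)(n+1)\nu_k}{ab}\int_0^\infty ze^{-nz}\Theta\,dz\quad\text{if }a\ne1,\qquad
\frac{\tau^2J_k(i\tau)}{K}\to\nu_k\int_0^\infty z\Theta^2dz\quad\text{if }a=1 .
\]
These limits are not zero.

\textbf{Step 2. Large $k$.} Since $J_{-k-1}(\sigma)=-J_k(-\sigma)$, we may let $k\to+\infty$. Fix $\sigma\in\R$ and put $\lambda=\nu_k-\sigma$.

\emph{Case 1: $a\neq1$.} By \eqref{modes}, $\theta_\lambda=O(1/k)$ and $ab\,s_\lambda=-\mu_2\sin\mu_2\cos\mu_1x+O(1/k)$. Both $\nu_k\pm\mu_1$ are of order $k$, and $\cos\nu_k=0$. Integrating by parts,
\[
\int_0^1\theta_\sigma(x)\sin\nu_k(1-x)\cos\mu_1x\,dx=\frac{\nu_k\,\theta_\sigma(1)\cos\mu_1}{\nu_k^2-\mu_1^2}+O(k^{-2}).
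\]
Hence
\[
J_k(\sigma)=\frac{(-1)^k}{b}\,\theta_\sigma(1)\cos\sigma\,\cos n(\nu_k-\sigma)+o(1).
\]
Along a subsequence, $J_k$ converges on $\R$ to $\pm b^{-1}\theta_\sigma(1)\cos\sigma\cos(c-n\sigma)$ for some $c$. This entire function is not zero, because $\theta_0=1$.

\emph{Case 2: $a=1$.} Put $\sigma_\pm=\sigma\pm\beta/2$. Then, uniformly in $x$,
\[
\theta_\lambda=\frac{(-1)^k}{2\beta}\big(\cos\sigma_-\cos(\nu_k-\sigma_+)x-\cos\sigma_+\cos(\nu_k-\sigma_-)x\big)+o(1).
\]
Since $\sin\nu_k(1-x)=(-1)^k\cos\nu_kx$, the Riemann--Lebesgue lemma gives
\[
J_k(\sigma)\to J_\infty(\sigma)=\frac1{4\beta}\int_0^1\theta_\sigma(x)\big(\cos\sigma_-\cos\sigma_+x-\cos\sigma_+\cos\sigma_-x\big)dx .
\]
The bracket vanishes at $\sigma=0$ and $\theta_0=1$. A direct computation gives $J_\infty'(0)=\beta^{-2}(1-\beta^{-1}\sin\beta)>0$.

\textbf{Step 3.} If no finite $\Sigma$ has the required property, there is a sequence $(k_j)$ such that $J_{k_j}(\sigma)\to0$ for every rational $\sigma$. By Steps 1 and 2, a subsequence converges on $\R$ to a nonzero entire function. This is a contradiction.
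\end{proof}

\begin{lem}\label{nonvanB}
Let $c_1,\dots,c_N$ be real numbers which are congruent modulo $\pi$, and let $\alpha_j,\alpha_j'\in\mathbb C$. Put
\begin{align*}
\mathcal I(\lambda)&=\sum_j\int_0^1(\alpha_j\theta_\lambda+\alpha_j's_\lambda)\sin\big((\lambda+c_j)(1-x)\big)\,dx,\\
P(\lambda,\mu)&=\sum_j\Big(\alpha_j+\alpha_j'\,\frac{\mu^2-\lambda^2}{ab}\Big)\frac{\lambda+c_j}{(\lambda+c_j)^2-\mu^2}.
\end{align*}
Assume that $P(\lambda,\mu_1(\lambda))$ is not identically zero for large $\lambda$. Then there is a real $\lambda$ such that $\cos(\lambda+c_1)=0$ and $\mathcal I(\lambda)\ne0$. If $a\ne1$, the assumption holds as soon as $\sum_j\alpha_j'\neq0$.
\end{lem}

\begin{proof}
If $a\ne1$, then $P(\lambda,\mu_1)=-\frac\lambda{ab}\sum_j\alpha_j'+O(1)$, which proves the last sentence. Let $\lambda_k=c+k\pi$ with $c=\frac\pi2-c_1$. If $\cos\gamma=0$, then
\[
\int_0^1\sin\gamma(1-x)\cos\mu x\,dx=\frac{\gamma\cos\mu}{\gamma^2-\mu^2}.
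\]
So, at $\lambda=\lambda_k$ with $k$ large,
\[
(\mu_2^2-\mu_1^2)\,\mathcal I=A_1\sin\mu_2\cos\mu_1-A_2\sin\mu_1\cos\mu_2,\qquad A_1=\mu_2P(\lambda,\mu_1),\quad A_2=\mu_1P(\lambda,\mu_2).
\]
The denominators in $P$ do not vanish identically, since the $\delta_j$ are not constant. Thus $A_1$ and $A_2$ are algebraic and meromorphic at infinity, and $A_1\not\equiv0$.

Suppose that $\mathcal I(\lambda_k)=0$ for all large $k$. Then $\cot\mu_1=(A_2/A_1)\cot(c+\delta_2)$ at $\lambda_k$. The right-hand side is meromorphic at infinity, so $\mu_1(\lambda_k)$ converges modulo $\pi$. Since $\mu_1(\lambda_{k+1})-\mu_1(\lambda_k)\to n\pi$, the number $n$ is an integer. Put $\phi_1=nc+\delta_1$ and $\phi_2=c+\delta_2$. The function
\[
A_1\sin\phi_2\cos\phi_1-A_2\sin\phi_1\cos\phi_2
\]
is meromorphic at infinity and vanishes at the points $\lambda_k$, so it is identically zero. This is a nontrivial linear relation, with algebraic coefficients, between the four functions $e^{i(\pm\phi_1\pm\phi_2)}$. By \eqref{deltas}, their exponents differ by nonconstant algebraic functions.

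Such a relation cannot exist. Indeed, write a shortest one as $1+\sum_jb_je^{q_j}=0$ and differentiate it. The new relation is shorter, so each $b_je^{q_j}$ is constant. Then $e^{q_j}$ is algebraic. This is impossible, since the nonconstant algebraic function $q_j$ has a pole on its compact Riemann surface.
\end{proof}

\subsection{Controllability of the longitudinal motion at second order}\label{s24}

The state of a loop vanishes outside its interval, and $S_0(4)=I$. So if loops defined on intervals with lengths in $4\N$ are applied one after the other, the values of $\cB$ add up. Since $S_0(2)=-I$, we also have the following fact.
\begin{equation}\label{bal}
\begin{array}{l}
\text{If }g\text{ is a loop and }\tau\in2+4\N\text{ is large, then the two loops}\\
g+g(\cdot-\tau)\text{ and }g-g(\cdot-\tau)\text{ are balanced.}
\end{array}
\end{equation}
In particular, every smooth loop is the average of two balanced smooth loops.

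\begin{prop}\label{axial}
There exist $T_*\in4\N$ and a balanced loop $h_*\in\cK_{T_*}$ such that $\cB'(h_*):\cK_{T_*}\to\cH_0$ is onto.
\end{prop}

\begin{proof}
Translate $\varrho$, and choose $T\in4\N$ and a real $\chi_0\in C_c^\infty(\ell,T-\ell)$ such that $\chi_0=1$ near $\operatorname{supp}\varrho+[-2\ell,2\ell]$. For $\sigma\in\Sigma$, let $g_\sigma=h[\chi_0e^{i\sigma t}]$. If $\chi$ is supported in $\operatorname{supp}\varrho$, the state of $g_\sigma$ equals $e^{i\sigma t}Z_\sigma$ on the support of $X[\chi]$. Extend $\cB'(g)\eta$ bilinearly to complex loops, and apply \eqref{triid} with $Y=e^{-i\nu_kt}\overline{E_k}$. We obtain
\begin{equation}\label{diag}
\big\langle\cB'(g_\sigma)h[\chi],\overline{E_k}\big\rangle=i\nu_k\,J_k(\sigma)\,\hat\chi(\nu_k-\sigma).
\end{equation}
By density, this holds for $\chi\in H^1$ of the form $\varrho$ times an $H^1_{\rm loc}$ function.

By Lemma \ref{nonvanA}, $\Z$ is a disjoint union of sets $\Z_\sigma$, $\sigma\in\Sigma$, with $|J_k(\sigma)|\ge c>0$ for $k\in\Z_\sigma$. Given $(y_k)\in\ell^2(\Z)$, put
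\[
\chi_\sigma(t)=\frac{\varrho(t)}2\sum_{k\in\Z_\sigma}\frac{y_k}{i\nu_kJ_k(\sigma)}\,e^{i(\nu_k-\sigma)t}\in H^1(\R).
\]
Then \eqref{diag} gives $\sum_\sigma\cB'(g_\sigma)h[\chi_\sigma]=\sum_ky_kE_k$. Taking real parts, we see that the ranges of the operators $\cB'(\operatorname{Re}g_\sigma)$ and $\cB'(\operatorname{Im}g_\sigma)$ on real loops add up to $\cH_0$.

Let $g$ be the concatenation of all these real loops. Perturbing each piece separately, we see that $\cB'(g)$ is onto. Finally take $h_*=g+g(\cdot-\tau)$ as in \eqref{bal}, on an interval whose length is in $4\N$. Perturbing the first copy shows that $\cB'(h_*)$ is still onto.
\end{proof}

\subsection{Observability and controllability of the transverse motion at third order}\label{s25}

In this subsection, free transverse waves are taken modulo $\one$. For a smooth loop $g$ with state $X$, put
\[
|X^*|_g=\sup\big\{|\cG(Y,g,X^*)|:\ Y\text{ free},\ \|Y(0)\|\le1\big\}.
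\]
If $X$ is supported in $(0,T)$, we also define $G_g:\cH_0\to\cH_1$ by
\[
G_gY_0=\cS_1\big(0,0,q_1(X,S_0(\cdot)Y_0)\big)(T).
\]

\begin{prop}\label{trans}
Let $d\ge2\ell+2$. There exist $T>0$ and balanced smooth loops $g_1,\dots,g_m$, $m\ge1$, with the following properties. Their states are supported in intervals $I_1,\dots,I_m\subset(0,T)$, at distance at least $d$ from each other and from $0$ and $T$. Every free transverse wave satisfies
\begin{equation}\label{obs}
\|X^*(0)\|_{\dot\cH_1}\le C\Big(\|v^*(1,\cdot)\|_{L^2(0,T)}+\sum_{i=1}^m|X^*|_{g_i}\Big).
\end{equation}
Consequently, the map $(\zeta,Y_1,\dots,Y_m)\mapsto L_T\zeta+\sum_iG_{g_i}Y_i$ from $L^2(0,T)\times\cH_0^m$ to $\cH_1$ is onto.
\end{prop}

The proof rests on two lemmas. The first deals with high frequencies and the second with invisible eigenmodes.

\begin{lem}\label{high}
One can choose $T$ and four balanced smooth loops, placed as in Proposition \ref{trans}, with the following property. If $X_j^*$ are free, $X_j^*(0)\rightharpoonup0$ in $\dot\cH_1$, and the right-hand side of \eqref{obs} tends to $0$, then $X_j^*(0)\to0$ in $\dot\cH_1$.
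\end{lem}

\begin{proof}
\textbf{Step 1. Structure of the sequence.} We drop the index $j$. Extend $s^*,\omega^*$ evenly and $v^*,\kappa^*$ oddly to $x\in(-1,1)$. Put $f_s=v^*+\sqrt a\,s^*$ and $f_b=(\omega^*+\kappa^*)/\beta$, and write $\check f(x,t)=f(-x,t)$. Then
\begin{equation}\label{riem}
\begin{gathered}
(\partial_t-\sqrt a\,\partial_x)f_s=-\frac{\beta\sqrt a}2(f_b+\check f_b),\qquad(\partial_t-\partial_x)f_b=\frac{\beta\sqrt a}2(f_s+\check f_s),\\
f_s(1,t)=-f_s(-1,t)=v^*(1,t),\qquad f_b(1,t)=f_b(-1,t).
\end{gathered}
\end{equation}
The four functions $f_s,\check f_s,f_b,\check f_b$ tend weakly to $0$ in their spaces $W_c$. Apply Lemma \ref{prod} with $z'$ constant along the lines of speed $c'$. It shows that the integral of any of these functions along the characteristics of a different speed tends to $0$ in $L^2$, also with a bounded weight.

We integrate \eqref{riem} from the line $x=1$, on which $f_s\to0$ in $L^2(0,T)$. Put $\psi(t)=f_b(1,t-1)$. Below, $o(1)$ refers to $L^2(2\ell,T-2\ell)$ for each fixed $x$, boundedly in $x$.

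\emph{Case 1: $a\ne1$.} We get $f_s=o(1)$ and $f_b=\psi(t+x)+o(1)$. The boundary condition gives $\psi(t+1)=\psi(t-1)+o(1)$. By \eqref{G},
\begin{equation}\label{Gapprox}
\cG(Y,g,X^*)=\iint m\,e\,\omega^*+o(1)\|Y(0)\|,
\end{equation}
where $m=(a-1)s$ is built from the state of $g$. We set $\gamma(x)=1$ and $\varsigma=1$.

\emph{Case 2: $a=1$.} Now $(\partial_t-\partial_x-\frac{i\beta}2)(f_s+if_b)=\frac{i\beta}2(\check f_s+i\check f_b)$. Hence
\[
f_s+if_b=ie^{i\beta(1-x)/2}\psi(t+x)+o(1).
\]
At $x=-1$ this gives $\psi(t+1)=e^{i\beta}\psi(t-1)+o(1)$. If $\beta\notin\pi\N$, then $\psi\to0$, because $\psi$ is real, and the lemma holds with any loops. Otherwise we set $\varsigma=e^{i\beta}=\pm1$ and $\gamma(x)=\cos(\beta(1-x)/2)$. By \eqref{triid} and density, \eqref{Gapprox} holds with $m=-\theta$ and no remainder.

In the cases that remain, we may modify $\psi$ by $o(1)$ so that $\psi(t+2)=\varsigma\psi(t)$ on $\R$. Then
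\[
\omega^*=\frac\beta2\big(\gamma(x)\psi(t+x)+\gamma(-x)\psi(t-x)\big)+o(1).
\]
Since $\|X^*(t)\|_{\dot\cH_1}$ is constant, it is enough to prove that $\psi\to0$ in $L^2(0,2)$.

\textbf{Step 2. The resonant term.} Insert \eqref{free0} in \eqref{Gapprox}, with $\phi$ bounded in $L^2(0,2)$. The products of waves moving in opposite directions tend to $0$ by Lemma \ref{prod}. The other products give
\[
\cG(Y,g,X^*)=\frac\beta2\int_0^2\phi\,\psi\,R_g\,dt+o(1),\qquad
R_g(t)=\sum_{k\in\Z}(-\varsigma)^k\int_{-1}^1\gamma(x)\,m(|x|,t+2k-x)\,dx .
\]
The function $R_g$ is smooth and $R_g(t+2)=-\varsigma R_g(t)$. So the choice $\phi=\psi R_g$ is allowed in \eqref{free0}. We conclude that $|X^*|_g\to0$ implies $\int_0^2\psi^2R_g^2\,dt\to0$.

\textbf{Step 3. Choice of the loops.} Let $m_\lambda=(a-1)s_\lambda$ in Case 1 and $m_\lambda=-\theta_\lambda$ in Case 2. Let $\lambda$ be real with $e^{2i\lambda}=-\varsigma$. For the complex loop $g=h[\varrho e^{i\lambda t}]$, Poisson's formula gives
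\[
R_g(t)=r(\lambda)e^{i\lambda t},\qquad r(\lambda)=\int_{-1}^1\gamma(x)\,m_\lambda(|x|)\,e^{-i\lambda x}dx .
\]
We claim that $r(\lambda)\ne0$ for some such $\lambda$. In Case 1, the condition on $\lambda$ is $\cos\lambda=0$, and $r(\lambda)$ is a nonzero multiple of $\int_0^1s_\lambda\sin\lambda(1-x)\,dx$. So Lemma \ref{nonvanB} applies. In Case 2, the condition is $\cos(\lambda\pm\beta/2)=0$, and $r(\lambda)$ is a nonzero multiple of
\[
\int_0^1\theta_\lambda\Big(\sin\big((\lambda+\tfrac\beta2)(1-x)\big)+\sin\big((\lambda-\tfrac\beta2)(1-x)\big)\Big)dx .
\]
Here $P(\lambda,\mu_1)=4\lambda/\beta^2+O(1)$, so Lemma \ref{nonvanB} applies again.

For this $\lambda$, the function $R_g$ never vanishes. By \eqref{bal}, $g$ is a complex linear combination of four real balanced smooth loops $g_1,\dots,g_4$. Since $R_g$ is linear in $g$, the periodic function $\sum_iR_{g_i}^2$ is bounded below by a positive constant. Translating $g_i$ by a multiple of $4$ does not change $R_{g_i}$, so the loops can be placed as required. Step 2 then gives $\psi\to0$.
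\end{proof}

\begin{lem}\label{low}
Let $X^*$ be a free transverse wave. If $v^*(1,\cdot)=0$ on $\R$ and $|X^*|_g=0$ for every smooth loop $g$, then $X^*=0$ in $\dot\cH_1$.
\end{lem}

\begin{proof}
These waves form a closed subspace which is invariant under time translations. If it is not $\{0\}$, its complexification contains a nonzero eigenmode $X^*=e^{-i\nu t}X^*_0$. By conjugation we may assume $\nu\ge0$. If $\nu=0$, then $s^*=\kappa^*=0$, $\omega^*$ is constant and $v^*=\omega^*x$. The condition $v^*(1)=0$ makes this mode zero.

So $\nu>0$, and we choose the representative with $\theta^*=i\omega^*/\nu$. Since $as_x^*=-i\nu v^*$, both $s^*$ and $\theta^*$ satisfy Neumann conditions at the two ends. In their cosine series, only the frequencies $\mu\in\pi\Z$ which solve \eqref{disp} with $\lambda=\nu$ can occur. Hence, at $t=0$,
\[
\theta^*=\sum_{i=1}^2C_i\cos m_i\pi(1-x),\qquad ab\,s^*=\sum_{i=1}^2C_i(m_i^2\pi^2-\nu^2)\cos m_i\pi(1-x),
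\]
with distinct integers $m_1,m_2\geq0$. By \eqref{disp}, a frequency that occurs satisfies $m_i\pi\ne\nu$. The condition $s^*(1)=0$ therefore forces both terms to be present, and $\theta^*(1)=C_1+C_2\ne0$.

Take $Y=e^{i\nu_kt}E_k$ and $g=h[\chi]$ in \eqref{triid}, and put $\lambda=\nu_k-\nu$. We get
\[
0=i\nu\,\hat\chi(-\lambda)\int_0^1\sin\big((\lambda+\nu)(1-x)\big)\,w(Z_\lambda,X_0^*)\,dx .
\]
Thus the integral vanishes whenever $\cos(\lambda+\nu)=0$. It has the form $\mathcal I(\lambda)$ of Lemma \ref{nonvanB}, with the four numbers $c_j=\nu\pm m_i\pi$. We reach a contradiction by checking the assumption of that lemma.

\emph{Case 1: $a\ne1$.} We have $\sum_j\alpha_j'=(1-a)\theta^*(1)\ne0$.

\emph{Case 2: $a=1$.} We have $m_{1,2}^2\pi^2=\nu^2\pm\beta\nu$, after relabeling. So $\nu\ge\beta$, and $s^*(1)=0$ gives $C_1=C_2\ne0$. All $\alpha_j$ equal $C_1/2$ and all $\alpha_j'$ vanish. As $\lambda\to\infty$,
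\[
P(\lambda,\mu_1)\to\frac{C_1}2\sum_{i,\pm}\frac1{2\nu-\beta\pm2m_i\pi}=C_1(2\nu-\beta)\Big(\frac1{\beta^2}-\frac1{\beta(8\nu-\beta)}\Big)\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Start with the time and the loops of Lemma \ref{high}. Consider the bounded operator which maps $X^*(0)$ to $v^*(1,\cdot)|_{(0,T)}$ and to the functionals $\cG(\cdot,g_i,X^*)$. By Lemma \ref{high}, it has a finite dimensional kernel and a closed range. Both properties persist if we increase $T$ and add loops.

Let $X^*\ne0$ be in the kernel. By Lemma \ref{low}, either $v^*(1,\cdot)\ne0$ on some bounded interval, or $|X^*|_g\ne0$ for some smooth loop $g$. By \eqref{bal} we may take $g$ balanced. By \eqref{rec}, the same holds for arbitrarily late translates of this interval or of $g$. So we can increase $T$, and add a late loop if needed, in such a way that the dimension of the kernel decreases. After finitely many steps the kernel is $\{0\}$, which gives \eqref{obs}.

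By \eqref{dual}, inequality \eqref{obs} says that the adjoint of the map $L_T\zeta+\sum_iG_{g_i}Y_i$, with values in $\dot\cH_1$, is bounded below. So this map is onto $\dot\cH_1$. Since $\one\in\operatorname{ran}L_T$, it is onto $\cH_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s26}

By Lemma \ref{reduce}, it remains to construct a regular zero of $\Phi_T$.

\textbf{Step 1. A regular point with $\cB=0$.} Let $h_*$ and $T_*$ be given by Proposition \ref{axial}, and let $\Lambda$ be a bounded right inverse of $\cB'(h_*)$. Apply Proposition \ref{trans} with $d\ge2T_*+8$, and call its time $T_1$. Place one copy of $h_*$ just before each $I_i$ and one just after it, on non-overlapping intervals of the form $[4j,4j+T_*]$. For $K\geq1$, let $h_K\in\cK_{T_1}$ be the sum of these $2m$ copies and of the loops $Kg_i$. All the pieces are balanced. Hence $X^1$ and $Y^2$ vanish between the pieces, and $\cB(h_K)=0$. Perturbing a single copy of $h_*$ shows that $\cB'(h_K)$ is onto.

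Given $Y_1,\dots,Y_m\in\cH_0$, let $\eta\in\cK_{T_1}$ be equal to $\Lambda Y_i$ on the copy before $I_i$, to $-\Lambda Y_i$ on the copy after $I_i$, and to $0$ elsewhere. We differentiate \eqref{cascade} in the direction $\eta$. The variation of $X^1$ is supported in the copies of $h_*$. The variation of $Y^2$ equals $S_0(t)Y_i$ between the two copies around $I_i$, and it returns to $0$ at the end of the second one. In particular $\cB'(h_K)\eta=0$.

Now consider the source and the boundary term in the equation for $X^3$. On $I_i$, the boundary term does not vary, and the variation of the source is $Kq_1(X[\chi_i],S_0(t)Y_i)$, where $g_i=h[\chi_i]$. On the copies of $h_*$, both variations are independent of $K$. Elsewhere they vanish. Therefore
\[
\cC'(h_K)\eta=\sum_{i=1}^m(KG_{g_i}+D_i)Y_i,
\]
with bounded operators $D_i$ that do not depend on $K$. Surjectivity is an open property. So by Proposition \ref{trans}, the map $L_{T_1}\zeta+\sum_i(G_{g_i}+K^{-1}D_i)Y_i$ is onto for $K$ large. Fix such a $K$ and write $h^\sharp=h_K$. Then $\cB'(h^\sharp)$ is onto $\cH_0$, and $\cC'(h^\sharp)\eta+L_{T_1}\zeta$ covers $\cH_1$ with $\eta\in\ker\cB'(h^\sharp)$. Thus $(h^\sharp,0)$ is a regular point of $\Phi_{T_1}$.

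\textbf{Step 2. A regular zero.} By the submersion theorem there is $\delta'>0$ with the following property. For every $\Xi\in\cH_1$ with $\|\Xi\|<\delta'$, there is a regular point $(h',\zeta')$ such that
\[
\Phi_{T_1}(h',\zeta')=\big(0,\ \cC(h^\sharp)+\Xi\big).
\]
By \eqref{rec} we can choose $\tau\ge T_1$, $c\in\R$ and such a $\Xi$ for which
\[
S_1(\tau)\,\cC(h^\sharp)=\cC(h^\sharp)+\Xi+c\one .
\]
Let $T_0=\tau+T_1$. On $(0,\tau)$, take $\bar h=-h^\sharp$, extended by zero, and take $\bar\zeta$ such that $L_\tau\bar\zeta=c\one$. On $(\tau,T_0)$, let $(\bar h,\bar\zeta)$ be the translate of $(h',\zeta')$. Since $\cB$ is even and $\cC$ is odd, we get $\cB(\bar h)=0$ and
\[
\cC(\bar h)+L_{T_0}\bar\zeta=-S_1(\tau)\,\cC(h^\sharp)+c\one+\cC(h^\sharp)+\Xi=0 .
\]
At time $\tau$, both $X^1$ and $Y^2$ vanish. So perturbations supported in $(\tau,T_0)$ act as they do at $(h',\zeta')$, and $(\bar h,\bar\zeta)$ is regular. For $T>T_0$, we let these controls be preceded by zero controls. Theorem \ref{main} is proved.\qed

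\begin{rk}
A damper acting on the height $r_2(1,t)$, of fractional type as in \cite{ACGW} or not, cannot stabilize \eqref{beam}. Indeed, the free longitudinal waves, with $X=0$, are exact solutions for which $r_2(1,t)=0$. In contrast, Theorem \ref{main} with target $0$ gives a continuous map from small states to controls on $(0,T)$. Applied to the state measured at the times $jT$, it is a sampled feedback which brings the beam exactly to rest.
\end{rk}

\section{Optimal cost and large rotations}\label{sec3}

\subsection{Optimality of the cost when the speeds of propagation are different}

Let $\mathcal R_\eps$ be the set of states reached at time $T$ from rest with $\|h\|_{L^2(0,T)}\le\eps$. By Theorem \ref{main}, for $T\geq T_0$ and small $\eps$ this set contains the box $\{\|Y\|\le c\eps^2,\ \|X\|\le c\eps^3\}$. The next result shows that neither power can be improved.

\begin{thm}\label{sharp}
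Assume that $a\ne1$, and let $T>0$. Then $L_T$ is not onto. There is $C>0$ such that, for small $\eps$, every state in $\mathcal R_\eps$ satisfies $\|Y\|\le C\eps^2$. Moreover, $\mathcal R_\eps$ contains no set $\{Y=0,\ \|X\|\le r\}$ with $r>C\eps^3$.
\end{thm}

\begin{proof}
By Proposition \ref{wp}, the solution has norm $O(\eps)$ in $W$. Then \eqref{fix} gives first $Y=O(\eps^2)$ in $W$, and then $X(T)=L_Th+O(\eps^3)$.

Let $X_j^*$ be the free wave with $X_j^*(T)=(0,0,\sqrt{2b}\cos j\pi x,0)$. These are unit vectors which tend weakly to $0$. In the notation of \eqref{riem}, $f_s$ vanishes at time $T$. Integrate the equation for $f_s$ backward along its characteristics, with finitely many reflections. Its source has a different speed, so Lemma \ref{prod} gives $v_j^*(1,\cdot)\to0$ in $L^2(0,T)$. By \eqref{dual}, $L_T$ is not onto. If $(0,rX_j^*(T))\in\mathcal R_\eps$ for all $j$, then \eqref{dual} also gives
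\[
r\le\eps\,\|v_j^*(1,\cdot)\|_{L^2(0,T)}+C\eps^3 .
\]
We conclude by letting $j\to\infty$.
\end{proof}

\subsection{Exact controllability through large rotations}

In this subsection $\theta$ is counted modulo $2\pi$, so that states correspond to physical configurations. A rest position is a state with $E=0$.

\begin{thm}\label{rot}
Let $a,b>0$ be arbitrary. There is $c_0>0$ such that any two states satisfying
\[
E<c_0\cos^2\theta(1)
\]
can be joined in finite time by a control in $L^2$. Two distinct rest positions can be joined if and only if neither of them is vertical.
\end{thm}

\begin{proof}
\textbf{Step 1. Two identities.} The angular momentum $\mathcal M=\int_0^1(\br\times\br_t+\omega/b)\,dx$ satisfies
\[
\mathcal M'=h\,r_1(1,t).
\]
This follows by testing the first equation of \eqref{beam} against $\br^\perp\in H^1(Q)$ and adding the integral of the second. For small energy we have $\br=x\,\bd+O(E^{1/2})$ uniformly in $x$. Hence $\mathcal M=\int_0^1(xv+\omega/b)\,dx+O(E)$. Define a mean angle by
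\[
\Big(\frac13+\frac1b\Big)\bar\theta=\int_0^1\Big(\frac{1-x^2}2(s+\theta)+\frac\theta b\Big)dx .
\]
Then $\theta-\bar\theta=O(E^{1/2})$ uniformly in $x$. The equation $s_t+\theta_t=v_x+\kappa p-\omega e$ gives
\begin{equation}\label{drift}
\Big(\frac13+\frac1b\Big)\bar\theta'=\mathcal M+O(E).
\end{equation}

\textbf{Step 2. Steering to the horizontal rest position.} Let $\gamma=\cos\theta(1,0)$ and assume that $E(0)<\eps^2\gamma^2$, where $\eps$ is a small constant. On $(0,1)$ apply the constant control $h=\pm\eps|\gamma|$, with the sign chosen so that $h\gamma\mathcal M(0)\ge0$. Afterwards take $h=0$. By Proposition \ref{wp}, the solution is global and $E\le C\eps^2\gamma^2$ for all times. On $(0,1)$ we have $r_1(1,t)=\gamma(1+O(\eps))$. So $\mathcal M$ is constant for $t\ge1$, with $|\mathcal M|\ge\eps\gamma^2/2$.

For $\eps$ small, \eqref{drift} shows that $|\bar\theta'|$ is bounded below for $t\ge1$. Hence $\bar\theta\in2\pi\Z$ at some later time. At that time the state is within $C\eps$ of the horizontal rest position. If $\eps$ is small enough, Theorem \ref{main} brings it there exactly.

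The system is invariant under $t\mapsto-t$, $(p,v,\omega)\mapsto-(p,v,\omega)$. So the same states can also be reached from the horizontal rest position. This proves the first claim, with $c_0=\eps^2$.

\textbf{Step 3. Vertical positions.} For every $h$, the pair $X=\pm\frac\pi2\one$, $Y=\cS_0(0,\pm h,0)$ solves \eqref{fix}. By uniqueness, a beam which starts from a vertical rest position stays straight and vertical. By reversibility, such a position cannot be reached from another rest position either.
\end{proof}

\end{document}
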